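\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The East--West Lattice Gas:\\ A Transition to Subdiffusion without Loss of Ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the diffusion coefficients of a kinetically constrained lattice gas can be positive at low density and vanish beyond a critical density, although the system stays ergodic. Our system is a reversible, translation invariant exclusion process on a ladder. A jump along the top lane needs a vacancy on the left, a jump along the bottom lane needs a vacancy on the right, and a change of lane needs both. We prove that it is ergodic at every density $0<\rho<1$, and that its bulk and self-diffusion coefficients are positive if and only if $\rho<\rho_*$, where $\rho_*\approx0.890$ solves $\rho^7=4(1-\rho)$. For $\rho\ge\rho_*$ both mean square displacements grow as $t^{2/z+o(1)}$, with $z=\log(4\rho(1-\rho))/(4\log\rho)$. In particular, Shapira's classification of constrained lattice gases on $\Z$, and his conjecture that they diffuse throughout the ergodic phase, do not extend to strips of width two.
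\end{abstract}

\section{Introduction}\label{intro}

The {\it East--West lattice gas} is a system of particles on the ladder $\Z\times\{+,-\}$, with at most one particle per site. For a configuration $\eta$ we write $a(x)=\eta(x,+)$ and $b(x)=\eta(x,-)$ for the occupation numbers of the top and bottom sites of column $x$. A particle jumps across an edge $e$, in either direction, to a vacant site at rate
\begin{equation}\label{rates}
c_e(\eta)=\begin{cases}
1-a(x-1),&e=\{(x,+),(x+1,+)\},\\
1-b(x+2),&e=\{(x,-),(x+1,-)\},\\
(1-a(x-1))(1-b(x+1)),&e=\{(x,+),(x,-)\}.
\end{cases}
\end{equation}
These rates are local, translation invariant, decreasing in $\eta$, and independent of the two sites of $e$. The model is thus a {\it kinetically constrained lattice gas} (KCLG), and every Bernoulli measure is reversible for it. Each lane by itself is the conservative East model, which loses ergodicity above density $1/2$ \cite{S26,WY}.

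Such models were introduced by Kob and Andersen \cite{KA} to test whether a kinetic constraint alone can produce a glass transition. Their simulations suggested that the self-diffusion coefficient vanishes at a density smaller than one. This might happen because ergodicity is lost, or because an ergodic system ceases to diffuse. Neither happens in the Kob--Andersen model: at every density it is ergodic \cite{TBF}, its tagged particle diffuses \cite{BlT}, and its relaxation time scales diffusively \cite{MST}. There is likewise no transition in the noncooperative models, those with a finite cluster of vacancies that can travel unaided \cite{BeT,S23}.

For nearest neighbor KCLGs on $\Z$, Shapira \cite{S26} recently proved that there are three classes: noncooperative models, models which are never ergodic, and models which lose ergodicity at a density in $(0,1)$. For the last class he proved that the diffusion coefficient is positive at sufficiently low density, and he conjectured that it is positive up to the ergodicity threshold. These works leave open whether the second kind of transition, from diffusion to subdiffusion inside an ergodic phase, takes place in any KCLG.

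Here we show that it takes place in the model \eqref{rates}, and we find the critical density and the dynamical exponent exactly. The system is ergodic for all $0<\rho<1$. It is diffusive for $\rho<\rho_*\approx0.890$, while for $\rho\ge\rho_*$ density fluctuations and tagged particles spread over a distance $t^{1/z+o(1)}$ in time $t$, with $z$ increasing continuously from 2 to $\infty$. The precise statement is Theorem~\ref{main}. We know of no earlier example of such a transition in a KCLG. Shapira's conjecture, as stated for nearest neighbor jumps on $\Z$, is not contradicted, and we do not treat $\Z^d$ with $d\ge2$.

Continuously varying exponents caused by rare bottlenecks, or Griffiths phases, are familiar in chains with quenched disorder \cite{AGKMD,ABSO}. Without disorder, subdiffusion has been found in the physics literature when the dipole moment is also conserved \cite{MKH}, and for the Fredkin constraint at half filling \cite{SWVF}. Our model has neither disorder nor a second conservation law. Its bottlenecks are created and destroyed by the dynamics.

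These bottlenecks, which we call traps, are described in Section~\ref{high}. A trap of size $n$ is a pair of records of height profiles, one in each lane, each protecting the other. For $\rho>1/2$ such traps are a distance of order $\rho^{-2n}$ apart and live for a time at least of order $(4\rho(1-\rho))^{-n/2}$, which is the $z$th power of that distance. This gives upper bounds on transport. In Section~\ref{paths} we show that there are no worse obstacles: a droplet of vacancies can permute the particles in any box which avoids an event of probability about $\rho^{2n}$, at a cost matching the lifetime of a trap. In Section~\ref{lower} we obtain from this the matching lower bounds, by induction on scales. Two routine estimates are proved in an appendix.

\section{Preliminary considerations}\label{prelim}

We fix $0<\rho<1$, set $q=1-\rho$, and let $\mu$ be the Bernoulli measure of density $\rho$. We write $\tau_x$ for translation by $x$ columns, $E_0$ for the three edges in \eqref{rates} with $x=0$, and $N(x)=a(x)+b(x)-2\rho$. The rates are invariant under the {\it half-turn} $(x,\pm)\mapsto(-x,\mp)$. A {\it move} is a jump allowed by \eqref{rates}, and a {\it path} is a finite sequence of moves. Positive constants $c,C$, and the terms $O(\cdot)$ and $o(\cdot)$, may depend on $\rho$ and on an integer $Q$ introduced later, but never on the test function $f$.

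\subsection{The two phases}

For the stationary process with law $\mu$ let
\[
M_{\rm b}(t)=\frac1{2\rho q}\sum_{x\in\Z}x^2\,\Ex[N_t(x)N_0(0)].
\]
Let $M_{\rm s}(t)$ be the mean square horizontal displacement of a tagged particle which starts at a uniformly chosen site of column 0, the other sites having law $\mu$. The bulk and self-diffusion coefficients are $D_\#=\lim_{t\to\infty}M_\#(t)/2t$, where here and below $\#$ stands for either b or s. Define
\begin{equation}\label{defz}
I=-\frac12\log(4\rho q),\qquad
z=\frac I{2\log(1/\rho)}=\frac{\log(4\rho q)}{4\log\rho}
\qquad(\rho>1/2),
\end{equation}
and $I=z=0$ for $\rho\le1/2$. On $(1/2,1)$, $z$ increases from 0 to $\infty$. It equals 2 at the root $\rho_*$ of $\rho^7=4(1-\rho)$.

\begin{theorem}\label{main}
(a) For every $0<\rho<1$ the process is ergodic. That is, for every edge $e$, $\mu$-a.e.\ configuration is joined by a path to the one obtained from it by exchanging the two sites of $e$, and all invariant functions in $L^2(\mu)$ are constant.

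\smallskip\noindent
(b) If $\rho<\rho_*$ then $D_{\rm b}>0$ and $D_{\rm s}>0$.

\smallskip\noindent
(c) If $\rho\ge\rho_*$ then $D_{\rm b}=D_{\rm s}=0$, and both $M_{\rm b}(t)$ and $M_{\rm s}(t)$ are $t^{2/z+o(1)}$ as $t\to\infty$.
\end{theorem}

\begin{remark}
If there is a leftmost vacancy in the top lane then by \eqref{rates} it can be neither moved nor filled, and no top site to its left can be vacated. The same holds, after a half-turn, in the bottom lane. The model is therefore cooperative. By \cite{S26}, no cooperative nearest neighbor KCLG on $\Z$ satisfies (a).
\end{remark}

\subsection{Variational formulas}

For the bulk problem we associate with a local function $f$ the formal sum $F=\sum_xxN(x)+\sum_x\tau_xf$. Let $\nabla_eF$ be the change in $F$ caused by a jump across $e$; it is zero if the sites of $e$ are both occupied or both vacant. Set
\[
\E_{\rm b}(f)=\frac1{4\rho q}\sum_{e\in E_0}\mu[c_e(\nabla_eF)^2],\qquad
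\|f\|_{\rm b}^2=\frac1{2\rho q}\sum_x\Cov(f,\tau_xf).
\]

For the tagged particle we use {\it marked configurations} $(\eta,s)$, where $s$ is an occupied site and the mark follows its particle. They carry the measure $\tilde\mu[G]=\sum_s\mu[\eta(s)G(\eta,s)]$, which like $\mu$ is invariant under finite permutations of the sites. Now $f(\eta,s)$ is a translation invariant function of the lane of $s$ and of the configuration in a bounded neighborhood of $s$, and $F=x(s)+f$, with $x(s)$ the column of $s$. Set
\[
\E_{\rm s}(f)=\frac1{4\rho}\sum_{e\in E_0}\tilde\mu[c_e(\nabla_eF)^2],\qquad
\|f\|_{\rm s}^2=\frac1{2\rho}\tilde\mu[\one_{\{x(s)=0\}}f^2].
\]
In both cases we define, for $\lambda\ge0$,
\begin{equation}\label{Dlambda}
D_\#(\lambda)=\inf_f\bigl\{\E_\#(f)+\lambda\|f\|_\#^2\bigr\}.
\end{equation}
From now on we omit $\#$ from statements which hold in both cases.

\begin{lemma}\label{tauber}
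$D=D(0)$, and $2tD(1/t)\le M(t)\le4tD(1/t)$ for all $t>0$.
\end{lemma}

\begin{proof}
We use the standard Green--Kubo formulas for reversible lattice gases and their tagged particles (see \cite[Part II, Chapters 2 and 6]{Spohn} and \cite{DFGW}), which do not require strictly positive rates. In the Hilbert space with norm $\|\cdot\|$ the generator $\mathcal L$ is self-adjoint and nonpositive, with the local functions as a core. If $j$ is the horizontal current, or the drift of the tagged particle, then
\begin{align*}
\E(f)&=\E(0)-2\langle j,f\rangle-\langle f,\mathcal Lf\rangle,\\
M(t)&=2t\E(0)-2\int_0^t(t-s)\langle j,e^{s\mathcal L}j\rangle\,ds.
\end{align*}
Let $\nu$ be the spectral measure of $j$ for $-\mathcal L$. Then $0\le D(\lambda)=\E(0)-\int(\lambda+w)^{-1}\nu(dw)$, whence
\begin{align*}
tD(1/t)&=tD(0)+\int\frac{wt}{1+wt}\,\frac{\nu(dw)}{w^2},\\
M(t)/2&=tD(0)+\int(1-e^{-wt})\,\frac{\nu(dw)}{w^2}.
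\end{align*}
The lemma follows from $v/(1+v)\le1-e^{-v}\le2v/(1+v)$ for $v\ge0$, and from dominated convergence.
\end{proof}

\section{The high density region}\label{high}

In this section $\rho>1/2$ and $n$ is a large integer.

\subsection{Traps}

The {\it height profile} of the top lane is defined, up to a constant, by $h(y)-h(y-1)=2a(y)-1$. A facilitated jump along the lane cannot disturb a strict record of $h$. This invariance of records was used for the facilitated exclusion process in \cite{GLS}, and equivalent invariants for the East gas appear in \cite{S26,WY}. On the ladder a record can be destroyed by changes of lane, so we arrange for each lane to disable the rungs which threaten the other.

\begin{definition}
There is a {\it trap} at column 0 if
\begin{gather}
a(1)=\cdots=a(n)=1,\qquad a(n+1)=0,\label{T1}\\
h(y)<h(0)\quad\text{for }-n-1\le y\le-1,\label{T2}
\end{gather}
and the same two conditions hold for the half-turned configuration. Traps at other columns are defined by translation. We let $\theta_x$ be the indicator of a trap at $x$, and set $p=\mu[\theta_0]$ and $\gamma=n^{-1/2}e^{-In}$.
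\end{definition}

\begin{lemma}\label{trap}
(a) $c\rho^{2n}\le p\le\rho^{2n}$, and $\theta_x\theta_y=0$ if $0<y-x\le n$.

\smallskip\noindent
(b) If $\theta_0=1$ then no move takes a particle between columns 0 and 1.

\smallskip\noindent
(c) $\sum_e\mu[c_e|\nabla_e\theta_0|]\le Cp\gamma$.
\end{lemma}

\begin{proof}
The four conditions involve disjoint sets of sites. Condition \eqref{T2} has probability at least $2\rho-1$, the probability that the corresponding biased walk stays positive forever. This gives the bounds on $p$. Traps at $x$ and $y$ as in (a) would prescribe different values of $a(x+n+1)$. Next, \eqref{T2} forces $a(-1)=a(0)=1$, so that at a trap
\begin{equation}\label{full}
a=1\text{ on }[-1,n],\qquad b=1\text{ on }[-n,1].
\end{equation}
This proves (b).

For (c) it suffices, by reversibility, to consider moves which destroy a trap at 0. By \eqref{full} no move uses a rung in $[-n-1,n+1]$. By symmetry we need then consider only a move between top sites $x$ and $x+1$, with $-n-1\le x\le n+1$. The values $x\ge-1$ are excluded by \eqref{full}. For the other values, if we keep $h(0)$ fixed, only $h(x)$ changes. If $x\ge-n+1$ then, because $a(x-1)=0$, its new value is at most
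\[
h(x-1)+1=h(x-2)<h(0),
\]
and the trap survives. If $x=-n-1$ or $x=-n$ the new value is at most $h(-n-1)+2$, so the trap survives unless $h(0)-h(-n-1)\in\{1,2\}$. By Stirling's formula this event has probability at most $Cn^{-1/2}(4\rho q)^{n/2}=C\gamma$. It is independent of \eqref{T1} and its half-turn, which together have probability at most $\rho^{2n}\le Cp$.
\end{proof}

\subsection{Upper bounds on transport}

\begin{theorem}\label{upper}
If $z\ge2$ then $D(0)=0$, and $D(\lambda)\le\lambda^{1-2/z+o(1)}$ as $\lambda\to0$.
\end{theorem}

\begin{proof}
Let $A\ge1$ and $\ell=\lceil A/p\rceil$, and divide the ladder into blocks of $\ell$ columns. In the block $[1,\ell]$ let $x_*$ be the first trap in $[n+2,\ell-n-1]$, and set
\[
\phi(y)=-y\quad(1\le y\le x_*),\qquad \phi(y)=\ell-y\quad(x_*<y\le\ell).
\]
If there is no such trap set $\phi=0$ on the block. By Lemma~\ref{trap}(a), $n$ consecutive columns contain a trap with probability $np$, and this event depends on $3n+2$ columns. Hence the block has no trap with probability at most $(1-np)^{\lfloor\ell/4n\rfloor}\le e^{-A/5}$.

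Define $\phi$ in the same way on every block, let $X(y)=y+\phi(y)$, and take
\[
F_{\rm b}=\sum_yX(y)N(y),\qquad F_{\rm s}=X(x(s)).
\]
Averaging over the $\ell$ positions of the grid of blocks gives functions of the form required in \eqref{Dlambda}, with $|f_{\rm s}|\le\ell$ and $f_{\rm b}=\ell^{-1}\sum_{y=1}^\ell\phi(y)N(y)$. Let $S=\max_{y\le\ell}|N(1)+\cdots+N(y)|$; by Doob's inequality $\mu[S^2]\le C\ell$. Summation by parts shows that
\begin{equation}\label{parts}
\Bigl|\sum_{y=1}^\ell\phi(y)N(y)\Bigr|\le C\ell S
\end{equation}
whatever the value of $x_*$. Thus $\|f\|^2\le C\ell^2$ in both cases.

By convexity, $\E(f)$ is at most $C/\ell$ times the sum, over the edges of one block, of the mean of $c_e(\nabla_eF_\#)^2$. We split $\nabla_eF_\#$ into two terms. The first comes from displacing the particle with $X$ held fixed. If $[1,\ell]$ has a trap then $X(y+1)=X(y)$ for $0\le y<\ell$, $y\ne x_*$, so by Lemma~\ref{trap}(b) this term vanishes on the corresponding edges. Otherwise it is at most 1. It therefore contributes at most $Ce^{-A/5}$ to $\E(f)$.

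The second term comes from the change in $\phi$. It involves at most two blocks, and arises in a block only if some $\theta_x$ there changes. In the tagged case it is at most $2\ell$, for each of at most $2\ell$ positions of the mark in the block. In the bulk case it is at most $C\ell S$ by \eqref{parts}, with $S$ evaluated after the move. Now $c_e|\nabla_e\theta_x|$ depends on only $O(n)$ columns, and omitting these changes $S$ by $O(n)$. Since $n^2\le\ell$, we have
\[
\mu[c_e|\nabla_e\theta_x|S^2]\le C\ell\,\mu[c_e|\nabla_e\theta_x|].
\]
By Lemma~\ref{trap}(c) the second term thus contributes at most $Cp\gamma\ell^3$ to $\E(f)$, in either case. Altogether,
\[
D(\lambda)\le C\bigl(e^{-A/5}+A^3(\gamma+\lambda)\rho^{-4n}\bigr).
\]

Since $e^{-In}=\rho^{2zn}$ and $z\ge2$, we have $\gamma\rho^{-4n}\le n^{-1/2}$. Taking $\lambda=0$, and letting first $n$ and then $A$ tend to infinity, gives $D(0)=0$. The choice $n=\lceil I^{-1}\log(1/\lambda)\rceil$, $A=n^2$ gives the second assertion.
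\end{proof}

\begin{remark}
Consider the system on the columns $[-n-2,n+2]$, with reservoirs of density $\rho$ acting on the two end columns. With $\theta_0$ as test function, Lemma~\ref{trap} shows that its relaxation time is at least $ce^{In}$. This is exponential in the length for every $\rho>1/2$, including densities at which the infinite system is diffusive.
\end{remark}

\section{Rearranging the particles}\label{paths}

We now allow any $0<\rho<1$. The general method, moving a cluster of vacancies and counting the configurations visited, is that of \cite{BeT,BlT,MST,S23,TBF}. Here the cluster must also cross long stretches in which it is immobile, and we need the exact exponential cost of doing so. Particles are labeled throughout this section.

\subsection{Droplets}

A word in 0 and 1 is a {\it ballot word} if no initial segment contains more 1's than 0's. A concatenation of ballot words is a ballot word. We also use words whose letters are columns, and write $O$ for the empty column. A word of $L$ columns containing $m$ particles is {\it left-open} if $4m\le L$, its first $2m$ columns are empty, and its last bottom site is vacant. It is {\it open} if it or its half-turn is left-open.

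\begin{lemma}\label{open}
(a) Two ballot words in the top lane, with the same length $L$ and the same number of particles, are joined by moves along that lane.

\smallskip\noindent
(b) Two open words of length $L$ containing the same labeled particles are joined by a path.

\smallskip\noindent
In each case $O(L^2)$ moves suffice, and they and their constraints involve only sites of the word.
\end{lemma}

\begin{proof}
(a) The $k$th particle is at position at least $2k$. For $k=1,2,\ldots,m$ in turn, move it left to position $2k$. The jump from $y$ to $y-1\ge2k$ is allowed because $y-2\ge2k-1$ is vacant. We arrive at $(01)^m0^{L-2m}$, and paths can be reversed.

(b) Let $\Sigma$ be the word with top $(01)^m0^{L-2m}$ and empty bottom. The top of a left-open word is a ballot word, so we may push its particles to the left as in (a). The rightmost bottom particle is at some $x$ with $2m<x<L$, and $a(x-1)=a(x)=b(x+1)=0$. Lift it to the top lane and push it to the left. Repeating this we reach $\Sigma$, with the labels in some order. By symmetry the other open words lead to the half-turn of $\Sigma$, which is itself left-open.

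Finally, any particle of $\Sigma$ can descend, travel along the bottom lane to position $2m$, and ascend there once the others have been pushed to the left. All orders of the labels can be obtained in this way.
\end{proof}

In particular, if $k\ge8|w|$ then $O^kw\,O$ and $O\,w\,O^k$ are joined, for any $w$. Consider a stretch of the form
\begin{equation}\label{cleared}
O^{k_0}w_1O^{k_1}w_2\cdots w_jO^{k_j},\qquad |w_i|\le d,\quad k_i\ge1,\quad k_j\ge20d.
\end{equation}
We call the $w_i$ {\it pieces} and the final $O^{k_j}$ the {\it droplet}. We can carry $16d$ columns of the droplet to the left of any piece, and back. The word $O^{16d}w_iO^{k_i}w_{i+1}O$ is left-open whatever the two pieces contain, so by Lemma~\ref{open}(b) we can transpose the contents of any two of their sites. Composing $O(j)$ such transpositions gives:

\begin{lemma}\label{transpose}
In \eqref{cleared} the contents of any two sites of the pieces can be transposed, with every other particle returned to its place.
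\end{lemma}

\subsection{Permuting a box}

Let $\kappa\ge8+256/q$ be a large integer depending only on $\rho$ (see Appendix~\ref{app}), and fix an integer $Q>\kappa$. Set
\[
r=\min\{q(1-2/Q),\,1/2\},\qquad I_Q=-\tfrac12\log(4r(1-r)),
\]
so that $I_Q\to I$ as $Q\to\infty$. For large $n$ let
\[
d=2Q\lceil n^{0.9}/2Q\rceil,\quad R=\lfloor n^{1.1}\rfloor,\quad
J=\lceil n/d\rceil+2,\quad K=(Q+50)d.
\]
An {\it $n$-cell} is an interval of columns $(id^2,(i+1)d^2]$, $i\in\Z$. An {\it $n$-box} is a union of $Q$ consecutive cells, and its {\it interior} consists of all but its first and last cells. An {\it $n$-run} is a set of $n$ consecutive occupied sites in one lane.

\begin{definition}\label{station}
Column $u$ is a {\it seed of range $L$} if the columns in $(u-\kappa,u]$ are empty and, for every integer $0\le y\le L$, at least a fraction $q/4$ of the
\[
t_y=\lfloor(\kappa+qy/16)/8\rfloor
\]
bottom sites immediately to the right of column $u+y$ are vacant. A {\it station} is an interval of $3R$ columns such that
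\begin{itemize}
\item[(i)] one of its columns numbered $\kappa,\ldots,d$ is a seed of range $\lceil16K/q\rceil$;
\item[(ii)] its bottom lane contains no $d$-run;
\item[(iii)] at least a fraction $r$ of the $2R$ sites in its middle third, the {\it reservoir}, are vacant.
\end{itemize}
A box is {\it right-good} if its first cell contains a station and its bottom lane contains no $n$-run. It is {\it left-good} if it is right-good after a half-turn about its center.
\end{definition}

All these properties survive the removal of particles. The reservoir will be used through the following lemma, proved in Appendix~\ref{app}.

\begin{lemma}\label{list}
There is a list of at most $e^{I_Qn+o(n)}$ sequences $(s_1,\ldots,s_{Jd})$, each consisting of distinct reservoir sites, with the following property. Whenever (iii) holds, for some sequence on the list $\eta(s_1)\cdots\eta(s_{Jd})$ is a concatenation $B_1\cdots B_J$ of ballot words of length $d$.
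\end{lemma}

Let $V$ be an $n$-box and $\pi$ a permutation of the sites of its interior. We write $H_\pi$ for the event that $V$ is right-good for both $\eta$ and $\pi\eta$, or left-good for both.

\begin{theorem}\label{permute}
There is a set $\Pi$ of at most $e^{I_Qn+o(n)}$ permutations of the sites of $V$ with the following property. For every $\eta\in H_\pi$ there is a path of $n^{O(1)}$ moves within $V$ which takes the particle at each occupied site $s$ to $\pi s$, and whose unlabeled configurations all lie in $\{\pi'\eta\mid\pi'\in\Pi\}$. The bounds are uniform in $\pi$.
\end{theorem}

\begin{proof}
By symmetry we may assume that $V$ is right-good for $\eta$ and $\pi\eta$. We use the leftmost station in the first cell, and its leftmost seed $u$ as in (i).

\smallskip\noindent
{\it Step 1: growing a droplet.} Suppose that a stretch $O^k$ ends at column $u+y$, with $\kappa+qy/16\le k<K$, and that nothing to its right has been changed. This holds initially with $y=0$. Let $w$ be the following word, up to the last bottom vacancy among the next $t_y$ columns. Then $|w|\le t_y\le k/8$, so $O^kw$ is left-open. Put $g=\lceil qt_y/16\rceil$. Since $t_y\ge32/q$, the word $w$ contains at least $qt_y/4\ge2(g+1)$ vacancies, so its particles fit into a word $w'$ of length $|w|-g-1$. Lemma~\ref{open}(b) takes $O^kw$ to $O\,w'O^{k+g}$, and $k+g\ge\kappa+q(y+|w|)/16$. Repeating, we obtain a droplet of length at least $K$ after changing only $O(d)$ columns. What lies to its left is not used again.

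\smallskip\noindent
{\it Step 2: crossing the reservoir.} The droplet now travels by {\it advances}
\begin{equation}\label{advance}
O^kw\longrightarrow O\,w\,O^{k-1},\qquad |w|\le d,
\end{equation}
in which $w$ is shifted rigidly, together with its labels. This produces a stretch of the form \eqref{cleared}. If the last bottom site of $w$ is vacant, \eqref{advance} is an instance of Lemma~\ref{open}(b). Taking each time the longest such $w$, we can by (ii) advance until the reservoir lies within the pieces. Any two consecutive pieces have total length greater than $d$, so this takes $O(R/d)=o(d)$ advances. We continue to refer to sites in the pieces by their original names.

\smallskip\noindent
{\it Step 3: crossing the rest of the box.} From now on we advance with $|w|=d$, until the interior of $V$ lies within the pieces. There are at most $Qd$ such advances, so always $k\ge49d$. Let the droplet end at column $x$. We must show how to carry out \eqref{advance} when $b(x+d)=1$. Write
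\[
O^k=O^{20d}\,P\,O\,T\,O^{k-21d-2},
\]
and regard $P=O$ and $T=O^d$ as two more pieces. By {\it block $i$}, $1\le i\le J$, we mean the columns $(x+(i-1)d,x+id]$. The blocks lie in $V$, since $Jd=o(d^2)$.

(A) We first build a channel in the top lane. Choose a sequence as in Lemma~\ref{list}. For $i=1,\ldots,J$ in turn we exchange $B_i$ with the top word $u_i$ of block $i$, as follows. Use Lemma~\ref{transpose} to put $B_i$ in the top of $T$. Since the bottom of $T$ is empty, Lemma~\ref{open}(b) moves $T$ to the right end of the droplet. From column $x-2d+1$ on, the top lane then reads
\[
(0^dB_i)\,B_1\cdots B_{i-1}\,u_i.
\]
By Lemma~\ref{open}(a), adjacent ballot words can be interchanged. Pass $0^dB_i$ through $B_1,\ldots,B_{i-1}$, one at a time. Replace $0^dB_iu_i$ by $0^du_iB_i$; both are ballot words. Then pass the ballot word $0^du_i$ back, return $T$ to its place, and put $u_i$ on the reservoir sites from which $B_i$ came. At the end $T$ is empty and the top of the blocks reads $B_1\cdots B_J$.

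(B) We next vacate the bottom site of column $x+d+1$. Let $v$ be the first column, from that one on, with a bottom vacancy. There is no bottom $n$-run, so $v\le x+d+n$ and $v$ lies in some block $i$. Call the top word of the last $8d$ columns of the droplet the {\it shuttle}. Between operations it will be the ballot word $(01)^t0^{8d-2t}$, with $t\le J\le d$. Pass it through $B_1,\ldots,B_i$, so that it ends where block $i$ ends.

If $v>x+d+1$, let $v'=\max\{v-d,x+d+1\}$. Lift the bottom particles at $v-1,v-2,\ldots,v'$, in this order, pushing each to the left within the shuttle. Then put all but one of them back, filling $v'+1,\ldots,v-1$ in this order. Each use of a rung is allowed: the bottom site to its right is vacant, and the other particles of the shuttle lie in its first $4d$ positions, while $v'-1$ is at position at least $6d$. Now $b(v')=0$. Move the shuttle back one block and repeat with $v'$ in place of $v$, until $b(x+d+1)=0$. Then return the shuttle to the droplet.

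(C) The word from the beginning of $O^{20d}$ to column $x+d+1$ contains at most $4d$ particles and is left-open. By Lemma~\ref{open}(b) we can transfer the particle at $(x+d,-)$ to $P$, leaving all other labeled particles in place.

(D) Undo (B) and then (A), step by step. This is possible because the transpositions of Lemma~\ref{transpose} can be performed whatever $P$ contains, and no other step of (A) or (B) involves $P$ or $(x+d,-)$, even through a constraint. Every labeled particle is now where it was before (A), except for the one in $P$. The word from the beginning of $O^{20d}$ to column $x+d$ is left-open, and Lemma~\ref{open}(b) takes it to $O\,w\,O^{k-1}$. This completes the advance and restores the reservoir.

\smallskip\noindent
{\it Step 4: applying $\pi$.} Fix a factorization of $\pi$ into at most $2Qd^2$ transpositions of interior sites, and perform these by Lemma~\ref{transpose}. The configurations $\eta$ and $\pi\eta$ agree on the first cell, so Steps 1--3 produce pieces of the same lengths for both. We have therefore reached the labeled configuration which those steps produce from $\pi\eta$. Following that path backward completes the construction. It has $n^{O(1)}$ moves.

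\smallskip\noindent
{\it Step 5: counting.} Call a permutation {\it elementary} if it is a transposition in $V$, or a cyclic shift, by any amount, of an interval in one lane of $V$. There are $n^{O(1)}$ of these, and hence $e^{O(d\log n)}=e^{o(n)}$ products of $O(d)$ of them. Every configuration on our path has the form $\sigma\pi''\eta$, where $\sigma$ is such a product and $\pi''$ is one of the following:
\begin{itemize}
\item an initial part of the factorization of $\pi$;
\item $\omega$ or $\omega\pi$, where $\omega$ exchanges $s_l$ with $(x+l,+)$ for $1\le l\le id$, for some position of the reservoir, some sequence on the list, some $x$, and some $0\le i\le J$.
\end{itemize}
Indeed, $\omega$ accounts for the completed blocks of the one channel present. Step 1 accounts for $O(d)$ transpositions, and the completed advances for $O(d)$ shifts. The current positions of the droplet, of $T$, and of the word traveling in the channel account for $O(1)$ shifts. The remaining changes are the block being exchanged, the at most $J$ particles taken from the bottom lane, and the operation in progress; each accounts for $O(d)$ transpositions. By Lemma~\ref{list} there are at most $e^{I_Qn+o(n)}$ choices of $\pi''$.
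\end{proof}

\begin{corollary}\label{compare}
For $F$ as in Section~\ref{prelim},
\begin{equation}\label{comp}
\mu\bigl[\one_{H_\pi}(F\circ\pi-F)^2\bigr]\le e^{I_Qn+o(n)}\,\E_{\rm b}(f),
\end{equation}
and the same holds with $\tilde\mu$ and $\E_{\rm s}$ in place of $\mu$ and $\E_{\rm b}$.
\end{corollary}

\begin{proof}
On $H_\pi$, telescoping along the path gives
\[
(F\circ\pi-F)^2\le n^{O(1)}\sum_{\pi'\in\Pi}\sum_{e\subset V}\bigl(c_e(\nabla_eF)^2\bigr)\circ\pi'.
\]
For marked configurations the same is true once we enlarge $\Pi$ by allowing one more transposition, to put the mark in the right place. Now integrate, using the invariance of the measures under permutations and translations.
\end{proof}

\subsection{A Bernoulli distribution}

We call the columns in $Q\Z$ {\it storage columns}. Let $\xi$ be the restriction of $\eta$ to the other columns, and let $\hat\xi\ge\eta$ be obtained from $\xi$ by filling the storage columns. The next lemma is proved in Appendix~\ref{app}.

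\begin{lemma}\label{likely}
If $\xi$ is Bernoulli with density at most $\rho+n^{-0.1}$, then with probability at least $1-\exp(-cn^{1.15})$ a given $n$-cell contains, for $\hat\xi$, both a station and a half-turned station.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Let $\pi$ transpose the sites of $e$, and take an $n$-box with $e$ in its interior. By Lemma~\ref{likely} and a union bound on runs, the box is right-good with probability tending to 1. Since $\pi$ preserves $\mu$, also $\mu(H_\pi)\to1$, and Theorem~\ref{permute} gives the required path. An invariant function in $L^2(\mu)$ has zero Dirichlet form, so it is a.s.\ unchanged by every move. It is then a.s.\ unchanged by every finite permutation, and is constant by the Hewitt--Savage law.
\end{proof}

\section{Lower bounds on transport}\label{lower}

If one simply adds up the costs in Corollary~\ref{compare}, as for static resistances in series, one obtains diffusion only for $z<1$. To reach $z<2$ we must use the fact that an obstacle can be removed while the particle which is to cross it is still far away.

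\begin{theorem}\label{lowerthm}
If $z<2$ then $D(0)>0$. If $z\ge2$ then $D(\lambda)\ge\lambda^{1-2/z+o(1)}$ as $\lambda\to0$.
\end{theorem}

Parts (b) and (c) of Theorem~\ref{main} follow at once from this result, Theorem~\ref{upper}, and Lemma~\ref{tauber}.

\subsection{Reduction to a single particle}

An $n$-cell is {\it rich} if it contains, for $\hat\xi$, a station and a half-turned station, and the density of $\xi$ in it is at most $\rho+n^{-0.1}$. An $n$-box is {\it good} if all its cells are rich and at least one of its lanes contains no $n$-run of $\hat\xi$; otherwise it is {\it bad}. Being bad is an increasing event depending only on $\xi$ in the box. A good box is right-good or left-good for every $\eta$ which extends $\xi$.

For a box $V$ let $\xi^V$ be obtained from $\xi$ by an independent, uniformly random permutation of the non-storage sites in the interior of $V$. We write $\Ex$ for the expectation over $\xi$ and this permutation. Let $H_V$ be the event that $V$ is good for both $\xi$ and $\xi^V$, with the same lane free of runs.

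Fix a test function $f$. For $x\in Q\Z$ define, in the bulk and tagged cases respectively,
\begin{align*}
g_x(\xi)&=\mu\bigl[F|_{a(x)=1}-F|_{a(x)=0}\bigm|\xi\bigr],\\
g_x(\xi)&=\mu\bigl[F(\eta,(x,+))\bigm|\xi,\ a(x)=1\bigr].
\end{align*}
In both cases $g_x=x+\tau_xg_0$, and $g_0$ is local, hence bounded.

\begin{lemma}\label{single}
(a) $\mu[g_0^2]\le C\|f\|^2$.

\smallskip\noindent
(b) If the storage columns $x$ and $x+Q$ lie in the interior of the $n$-box $V$, then
$\mu[\one_{\{V\text{ good}\}}(g_{x+Q}-g_x)^2]\le e^{I_Qn+o(n)}\E(f)$.

\smallskip\noindent
(c) For each $x\in Q\Z$, with the sum running over all $n$-boxes,
\[
\sum_V\Ex\bigl[\one_{H_V}(g_x(\xi^V)-g_x(\xi))^2\bigr]\le e^{I_Qn+o(n)}\E(f).
\]
\end{lemma}

\begin{proof}
Consider first the bulk case. Given $\xi$, the variables $a(x)-\rho$, $x\in Q\Z$, are orthogonal. For any local $G$, Bessel's inequality therefore gives
\begin{equation}\label{bessel}
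\rho q\sum_{x\in Q\Z}\mu\bigl[G|_{a(x)=1}-G|_{a(x)=0}\bigm|\xi\bigr]^2\le\mu[G^2\mid\xi].
\end{equation}
For (a) take $G=\sum_{y=1}^L\tau_y(f-\mu[f])$, integrate, divide by $L$, and let $L\to\infty$.

For (b) let $\pi$ transpose $(x,+)$ and $(x+Q,+)$. Then $g_{x+Q}-g_x$ is the conditional mean of $F\circ\pi-F$ given $\xi$, $a(x)=1$ and $a(x+Q)=0$. Since $H_\pi$ occurs when $V$ is good, (b) follows from Jensen's inequality and \eqref{comp}.

For (c) fix $V$ and a permutation $\pi$ of its non-storage interior sites. With $G=F\circ\pi-F$, the conditional means on the left of \eqref{bessel} are $g_x(\pi\xi)-g_x(\xi)$. For this $\pi$ the event $H_V$ depends only on $\xi$ and implies $H_\pi$. Applying \eqref{comp} and averaging over $\pi$, we obtain the bound in (c) with the sum taken over $x$ rather than $V$. But the term $(V+y,x)$ equals the term $(V,x-y)$ for $y\in d^2\Z\subset Q\Z$, and (c) follows.

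The tagged case is the same, with \eqref{bessel} replaced by
\[
\rho\sum_{x\in Q\Z}\mu\bigl[G(\eta,(x,+))\bigm|\xi,\ a(x)=1\bigr]^2
\le\sum_s\mu\bigl[\eta(s)G(\eta,s)^2\bigm|\xi\bigr].
\]
Here (a) is just Jensen's inequality, and in (b) $g_{x+Q}-g_x$ is the conditional mean of $(F\circ\pi-F)(\eta,(x,+))$ given $\xi$ and $a(x)=1$.
\end{proof}

\subsection{Induction on scales}

Let $n_0$ be large, depending only on $\rho$ and $Q$, and set
\begin{gather*}
\alpha=2(1-1/Q)\log(1/\rho),\qquad \beta=\frac{\alpha}{1+5/Q},\qquad \zeta=\frac{I_Q}{\beta},\\
n_{k+1}=\lfloor(1+4/Q)n_k\rfloor,\qquad \ell_k=Q\,2^{\lfloor\beta n_k/\log2\rfloor}.
\end{gather*}
Then $\ell_k$ divides $\ell_{k+1}$, $\zeta\to z$ as $Q\to\infty$, and
\begin{equation}\label{scales}
e^{I_Qn_k}=\ell_k^{\zeta+o(1)},\qquad
\ell_{k+1}e^{-\alpha n_k}\le Qe^{-\alpha n_k/(Q+5)}.
\end{equation}

We need two probability estimates. First, if $\xi$ is Bernoulli with density at most $\rho+n_{k+1}^{-0.1}$, then
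\begin{equation}\label{bad}
\Pr(\text{a given $n_k$-box is bad})\le e^{-\alpha n_k+o(n_k)}.
\end{equation}
Indeed, an $n_k$-run contains at least $(1-1/Q)n_k-1$ non-storage sites and the lanes are independent, so the right side bounds the probability of a run in each lane. Missing stations are negligible by Lemma~\ref{likely}. Excess density in a cell has probability at most $\exp(-cn_k^{1.6})$, by Hoeffding's inequality and $n_k^{-0.1}-n_{k+1}^{-0.1}\ge cn_k^{-0.1}$.

Second, let $B$ be an increasing event on $m$ sites, and place $i\le\rho'm$ particles uniformly on these sites. Since $i$ is a mode of the binomial law with parameters $m$ and $i/m$,
\begin{equation}\label{ensembles}
\Pr(B)\le(m+1)\Pr\nolimits_{i/m}(B)\le(m+1)\Pr\nolimits_{\rho'}(B),
\end{equation}
where the subscript is the density of a Bernoulli measure.

Let $\mathcal C_k$ be the event that every $n_k$-box meeting $[0,\ell_k]$ is good, and let
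\[
m_k=\ell_k^{-1}\mu\bigl[\one_{\mathcal C_k}|g_{\ell_k}-g_0|\bigr]<\infty.
\]

\begin{lemma}\label{recursion}
$m_{k+1}\le m_k+e^{-cn_k}m_{k+1}+\ell_{k+1}^{\zeta/2-1+o(1)}\sqrt{\E(f)}$.
\end{lemma}

\begin{proof}
Write $n=n_k$, $n'=n_{k+1}$, $\ell'=\ell_{k+1}$, $\mathcal C'=\mathcal C_{k+1}$ and $\Delta=g_{\ell'}-g_0$. Divide $[0,\ell']$ into intervals of length $\ell_k$. The corresponding translates of $\mathcal C_k$ involve a family of at most $\ell'$ intervals $U$, each of which meets $[0,\ell']$ and is a translate of an $n$-box by a multiple of $Q$. Let $B_U$ be the event that $U$ is bad. By the triangle inequality,
\begin{equation}\label{split}
\ell'm_{k+1}\le\ell'm_k+\sum_U\mu\bigl[\one_{\mathcal C'\cap B_U}|\Delta|\bigr].
\end{equation}
The ratio of the lengths of an $n'$-cell and an $n$-cell tends to $(1+4/Q)^{1.8}$, which exceeds $Q/(Q-3)$. So each $U$ lies in the interior of some $n'$-box $V=V(U)$, and this box meets $[0,\ell']$. Each $V$ serves $n^{O(1)}$ intervals $U$.

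Fix $U$ and $V$. Let $G_V$ be the event that, for $\xi^V$, the interior cells of $V$ are rich, the interior contains no $n'$-run (with storage columns filled), and its first and last non-storage columns are empty. On $G_V$ the permutation creates no new $n'$-run anywhere. Hence
\begin{equation}\label{stay}
\xi\in\mathcal C'\text{ and }G_V\quad\Longrightarrow\quad\xi^V\in\mathcal C'\text{ and }H_V.
\end{equation}

We claim that $\Pr(G_V\mid\xi)\ge n^{-C}$ for $\xi\in\mathcal C'$. A most even division of the particles among the interior cells is a most likely one, so it has probability at least $n^{-C}$. It respects the density bound in each cell, because $\xi$ does. Given this division, the two columns are empty with probability at least $c$. The remaining requirements fail with probability at most $e^{-cn}$, by \eqref{ensembles}, Lemma~\ref{likely}, and a union bound on runs. This proves the claim.

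The claim, \eqref{stay}, and the triangle inequality give
\begin{align*}
n^{-C}\mu\bigl[\one_{\mathcal C'\cap B_U}|\Delta|\bigr]
&\le\Ex\bigl[\one_{B_U}(\xi)\one_{\mathcal C'}(\xi^V)|\Delta(\xi^V)|\bigr]\\
&\quad+\Ex\bigl[\one_{B_U}(\xi)\one_{H_V}|\Delta(\xi^V)-\Delta(\xi)|\bigr].
\end{align*}
Now $\xi^V$ has the same law as $\xi$. Given $\xi^V$, the configuration $\xi$ is a uniform permutation of it in the interior of $V$, where the density is at most $\rho+(n')^{-0.1}$ if $\xi^V\in\mathcal C'$. By \eqref{ensembles} and \eqref{bad} the first term is thus at most $e^{-\alpha n+o(n)}\ell'm_{k+1}$. By \eqref{scales}, $n^C$ times its sum over $U$ is at most $e^{-cn}\ell'm_{k+1}$.

Also $\sum_U\mu(B_U)\le1$, by \eqref{bad} and \eqref{scales}. So by the Cauchy--Schwarz inequality, and Lemma~\ref{single}(c) with $x=0$ and $x=\ell'$, the sum of the second terms is at most
\[
\Bigl(n^{O(1)}\sum_V\Ex\bigl[\one_{H_V}(\Delta(\xi^V)-\Delta(\xi))^2\bigr]\Bigr)^{1/2}
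\le e^{I_Qn'/2+o(n')}\sqrt{\E(f)}.
\]
Insert these bounds in \eqref{split} and divide by $\ell'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lowerthm}]
Lemma~\ref{single}(b) at scale $n_0$ gives $m_0\le C\sqrt{\E(f)}$. For $n_0$ large we have $\sum_ke^{-cn_k}\le1/2$, and $\mu(\mathcal C_k)\ge1/2$ for all $k$. Since $g_{\ell_k}-g_0=\ell_k+\tau_{\ell_k}g_0-g_0$, Lemmas~\ref{single}(a) and \ref{recursion} yield
\begin{equation}\label{final}
\frac12-\frac{C\|f\|}{\ell_k}\le m_k\le
C\sqrt{\E(f)}\Bigl(1+\sum_{i=1}^k\ell_i^{\zeta/2-1+o(1)}\Bigr).
\end{equation}

If $z<2$, choose $Q$ so large that $\zeta<2$. The sum in \eqref{final} is then bounded. Letting $k\to\infty$ shows that $\E(f)\ge c$ for every $f$, that is, $D(0)>0$.

If $z\ge2$, fix $z'>z$ and take $Q$ so large that $\zeta<z'$. Then \eqref{final} implies
\[
\ell_k^2\le C\bigl(\ell_k^{z'}\E(f)+\|f\|^2\bigr).
\]
For small $\lambda$ let $k$ be the largest index with $\ell_k^{z'}\le1/\lambda$. Since $\ell_{k+1}\le C\ell_k^{1+4/Q}$,
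\[
D(\lambda)\ge c\lambda\ell_k^2\ge c\lambda^{1-2/(z'(1+4/Q))}.
\]
As $Q$ may be arbitrarily large and $z'$ arbitrarily close to $z$, this completes the proof.
\end{proof}

\appendix

\section{Reservoirs and stations}\label{app}

\begin{proof}[Proof of Lemma~\ref{list}]
Removing particles from a ballot word leaves a ballot word, so we may assume that the reservoir has exactly $\lceil2Rr\rceil$ vacancies. Choose a sequence of $Jd$ distinct sites uniformly at random. Since $Jd=n+O(d)=o(R)$, it reads any given word with equally many 0's and 1's with probability at least $(r(1-r)-o(1))^{Jd/2}$. The number of ballot words of length $d$ with $d/2$ particles is a Catalan number, and is at least $2^d/(d+1)^2$. The sequence is therefore suitable with probability at least
\[
p_0=(d+1)^{-2J}\bigl(4r(1-r)-o(1)\bigr)^{Jd/2}=e^{-I_Qn-o(n)}.
\]
A list of $\lceil2R/p_0\rceil$ independent sequences fails for a given configuration with probability at most $e^{-2R}$. There are at most $2^{2R}$ configurations, so some list works for all of them.
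\end{proof}

\begin{proof}[Proof of Lemma~\ref{likely}]
For large $n$, any $t\ge t_0$ consecutive bottom sites of $\hat\xi$ contain on average at least $qt/2$ vacancies; here $t_0=\lfloor\kappa/8\rfloor$. By Chernoff's bound, the condition on $t_y$ sites in Definition~\ref{station} fails with probability at most $e^{-qt_y/16}$. We fix $\kappa$, depending only on $\rho$, so that $\sum_{y\ge0}e^{-qt_y/16}\le1/2$.

If $u\equiv-1\pmod Q$ then $(u-\kappa,u]$ contains no storage column. Such a $u$ is thus a seed of range $\sqrt d$ with probability at least $(q/2)^{2\kappa}/2$, and this event depends on $O(\sqrt d)$ columns. Among the columns allowed in (i) we can make $c\sqrt d$ independent trials, so one of them is such a seed except with probability $e^{-c\sqrt d}$. The probability that any of these columns violates a condition with $y>\sqrt d$ is at most $Cde^{-c\sqrt d}$. Conditions (ii) and (iii) fail with probability at most $3Re^{-cd}$ and $e^{-cR}$ respectively, the latter because $r<q(1-1/Q)$.

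A given interval of $3R$ columns is therefore a station except with probability $e^{-c\sqrt d}$. A cell contains $\lfloor d^2/3R\rfloor$ disjoint such intervals, and they are independent. It has no station with probability at most $\exp(-cd^{5/2}/R)\le\exp(-cn^{1.15})$. The same bound holds for half-turned stations.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGKMD} K. Agarwal, S. Gopalakrishnan, M. Knap, M. M\"uller, and E. Demler, Anomalous diffusion and Griffiths effects near the many-body localization transition. {\it Phys. Rev. Lett.} {\bf 114}, 160401 (2015).

\bibitem{ABSO} S. Alexander, J. Bernasconi, W. R. Schneider, and R. Orbach, Excitation dynamics in random one-dimensional systems. {\it Rev. Mod. Phys.} {\bf 53}, 175--198 (1981).

\bibitem{BeT} L. Bertini and C. Toninelli, Exclusion processes with degenerate rates: convergence to equilibrium and tagged particle. {\it J. Stat. Phys.} {\bf 117}, 549--580 (2004).

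\bibitem{BlT} O. Blondel and C. Toninelli, Kinetically constrained lattice gases: tagged particle diffusion. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 54}, 2335--2348 (2018).

\bibitem{DFGW} A. De Masi, P. A. Ferrari, S. Goldstein, and W. D. Wick, An invariance principle for reversible Markov processes. Applications to random motions in random environments. {\it J. Stat. Phys.} {\bf 55}, 787--855 (1989).

\bibitem{GLS} S. Goldstein, J. L. Lebowitz, and E. R. Speer, The discrete-time facilitated totally asymmetric simple exclusion process. arXiv:2003.04995.

\bibitem{KA} W. Kob and H. C. Andersen, Kinetic lattice-gas model of cage effects in high-density liquids and a test of mode-coupling theory of the ideal-glass transition. {\it Phys. Rev. E} {\bf 48}, 4364--4377 (1993).

\bibitem{MST} F. Martinelli, A. Shapira, and C. Toninelli, Diffusive scaling of the Kob--Andersen model in $\Z^d$. arXiv:1904.11078.

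\bibitem{MKH} A. Morningstar, V. Khemani, and D. A. Huse, Kinetically constrained freezing transition in a dipole-conserving system. arXiv:2004.00096.

\bibitem{S23} A. Shapira, Noncooperative models of kinetically constrained lattice gases. arXiv:2301.13559.

\bibitem{S26} A. Shapira, Universality in dimension 1 of kinetically constrained lattice gases. arXiv:2608.13208.

\bibitem{SWVF} H. Singh, B. A. Ware, R. Vasseur, and A. J. Friedman, Subdiffusion and many-body quantum chaos with kinetic constraints. {\it Phys. Rev. Lett.} {\bf 127}, 230602 (2021).

\bibitem{Spohn} H. Spohn, {\it Large Scale Dynamics of Interacting Particles.} Springer-Verlag, Berlin, 1991.

\bibitem{TBF} C. Toninelli, G. Biroli, and D. S. Fisher, Cooperative behavior of kinetically constrained lattice gas models of glassy dynamics. {\it J. Stat. Phys.} {\bf 120}, 167--238 (2005).

\bibitem{WY} C. Wang and Z.-C. Yang, Freezing transition in particle-conserving East model. arXiv:2307.01993.

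\end{thebibliography}
\end{document}
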